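# The chain rule characterizes the contact Schwarzian derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox associated to every contact projective structure a Schwarzian derivative, which is a 1-cocycle of the contactomorphism group. We prove the converse, with no assumption of continuity, measurability or locality: every cocycle with the same coefficients is either a coboundary or a constant multiple of the Schwarzian of a unique contact projective structure. More generally, every cocycle with values in a natural vector bundle without invariant vectors is a smooth differential operator. For tensor bundles of the contact distribution we list all such cocycles. We also find the sharp form of Fox's flatness criterion.

## 1. Introduction

Throughout, $(M,H)$ is a connected smooth contact manifold without boundary, of dimension $2n-1=2m+1\ge 3$, with contact form $\theta$. It need not be compact. For a contactomorphism $\phi$ write $\phi^*\theta=\lambda_\phi\theta$.

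Let $G_0$ be the group of time-one maps of compactly supported contact isotopies. It acts transitively on $M$. Let $G$ be any group with
$$G_0\subset G\subset \operatorname{Cont}(M,H).$$
We regard $G$ as an abstract group, with no topology.

Suppose that contactomorphisms act on a vector bundle $E$, and let $\Gamma(E)$ be its space of smooth sections. A *cocycle* is **any** map $c:G\to\Gamma(E)$ satisfying the chain rule
$$c(\phi\psi)=\psi^*c(\phi)+c(\psi). \tag{1.1}$$
The *coboundaries* are the cocycles $\partial s(\phi)=\phi^*s-s$ with $s\in\Gamma(E)$. The quotient space is $H^1(G;\Gamma(E))$.

### Known results

Sato [Sa] and Ozawa–Sato [OS] introduced a Schwarzian derivative for contactomorphisms of $\mathbb R^3$. Fox [F1] extended it to all dimensions and to all contact projective structures. We use the following facts from [F1, §§2.1, 2.3, 3.1] and [F2].

* Given $\theta$, with Reeb field $T$, a contact projective structure $[\nabla]$ has a unique representative such that $\nabla\theta=0$, $\nabla d\theta=0$, and the torsion $\tau$ is trace-free with $i_T\tau=0$. The $\Lambda^2H^*\otimes H$ component of $\tau$ is the *contact torsion*.
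* Differences of these representatives make the contact projective structures a non-empty affine space over $\Gamma(\mathcal C)$, where $\mathcal C=\mathcal S\oplus\mathcal T\subset H^*\otimes H^*\otimes H$.
* Here $\mathcal S\cong S^3H^*\otimes (TM/H)$. The bundle $\mathcal T$ is zero for $n=2$. For $n\geq3$ its fibre is the irreducible $Sp(2m,\mathbb R)$-module with Young diagram $(2,1)$.

The Schwarzian is $\mathbf S_{[\nabla]}(\phi)=\phi^*[\nabla]-[\nabla]\in\Gamma(\mathcal C)$. It takes values in $\mathcal S$ if the contact torsion vanishes, and it satisfies
$$\mathbf S_{[\nabla]+s}=\mathbf S_{[\nabla]}+\partial s. \tag{1.2}$$

Fox's main theorem [F1, Theorem 2.1] gives three properties.

1. $\mathbf S_{[\nabla]}(\phi)=0$ if and only if $\phi$ is an automorphism of $[\nabla]$.
2. $\mathbf S_{[\nabla]}$ satisfies (1.1).
3. $\mathbf S_{[\nabla]}(\phi)$ determines, by an explicit formula, how $\phi$ transforms the contact Hessian $L_{ij}u=\nabla_{(i}\nabla_{j)}u-P_{(ij)}u$. The structure is flat if and only if $Lu=0$ has locally $2n$ independent solutions. In the flat case $\phi$ can be recovered from the transformed equation.

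Fox also shows that the class of $\mathbf S_{[\nabla]}$ is non-zero and independent of $[\nabla]$ [F1, Proposition 3.1]. Thus $\dim H^1(\operatorname{Cont}(M,H);\Gamma(\mathcal C))\ge1$. To my knowledge no upper bound for this group has been proved, even in dimension three.

There are related results in other settings.

* For the circle, differentiable cocycles with values in densities are classified; see [Fu, OT]. Michel and Duval [MD] treat the supercircle.
* The first cohomology of the Lie *algebra* of contact vector fields was studied by Rozenfel'd [Ro] and Kanie [Ka]. Reducing continuous cohomology to a stabilizer is a standard method of Gelfand–Fuks theory [Fu].
* On the real line, chain rules have been solved without continuity assumptions by Artstein-Avidan, König and Milman [AKM]. König and Milman [KM] treat an equation that includes the Schwarzian chain rule.
* Hurtado [Hu] proved automatic continuity for homomorphisms between full groups of compactly supported diffeomorphisms.

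None of these covers abstract cocycles of contactomorphism groups in dimension at least three.

### New results

The first result turns Fox's theorem into a characterization.

**Theorem A.** *Fix a contact projective structure $[\nabla]$. Every cocycle $c:G\to\Gamma(\mathcal C)$ has the form*
$$c=a\,\mathbf S_{[\nabla]}+\partial s$$
*for unique $a\in\mathbb R$ and $s\in\Gamma(\mathcal C)$. Hence $H^1(G;\Gamma(\mathcal C))\cong\mathbb R$, generated by the Schwarzian. If $c$ is not a coboundary, then $c=a\,\mathbf S_{[\nabla']}$ for a unique $a\ne0$ and a unique contact projective structure $[\nabla']$.*

So a non-trivial solution of property 2 determines the geometry by itself. After division by a constant it has properties 1 and 3.

The coefficient bundle is also essentially forced. An *$H$-tensor bundle* is a bundle associated to the conformally symplectic frames of $H$ by a smooth finite-dimensional representation of the conformal symplectic group. More generally, a *natural vector bundle* is associated in the same way to the principal bundle of $r$-jets of Darboux charts, for some $r$. Examples are tensor and density bundles on $M$, and bundles of differential operators of bounded order between them.

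We say that $E$ *has no invariants* if no non-zero vector of a fibre $E_y$ is fixed by all co-orientation preserving contact germs that fix $y$.

Let $\Sigma$ be the $\mathcal S$-component of $\mathbf S_{[\nabla]}$, and put
$$\mathbf A(\phi)=(d\log|\lambda_\phi|)|_H\in\Gamma(H^*).$$
Both are cocycles.

**Theorem B.**

(i) *Let $E$ be an $H$-tensor bundle with no invariants. Every cocycle $c:G\to\Gamma(E)$ has the form*
$$c=\Phi\circ\Sigma+\Psi\circ\mathbf A+\partial s$$
*for unique $G$-equivariant vector bundle maps $\Phi:\mathcal S\to E$, $\Psi:H^*\to E$ and a unique $s\in\Gamma(E)$.*

(ii) *For every cocycle $c:G\to C^\infty(M)$ there are $a\in\mathbb R$ and a closed one-form $\alpha$ such that*
$$d\big(c(\phi)-a\log|\lambda_\phi|\big)=\phi^*\alpha-\alpha .$$
*If $H^1(M;\mathbb R)=0$, then $c$ is the sum of $a\log|\lambda_\phi|$, a coboundary, and a homomorphism $G\to\mathbb R$.*

In particular, suppose that $G$ preserves the co-orientation, and that the fibre of $E$ is a non-trivial irreducible module of the identity component of the conformal symplectic group. Then $H^1(G;\Gamma(E))$ is $\mathbb R$ if this module is the fibre of $\mathcal S$ or of $H^*$, and is zero otherwise.

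Both theorems rest on the following automatic regularity theorem. Fix $o\in M$, and let $J_G$ be the group of infinite jets at $o$ of the elements of $G$ that fix $o$. Call a cocycle $J_G\to E_o$ *smooth* if it is a smooth function of some finite jet. Let $H^1_{\rm sm}(J_G;E_o)$ be the space of smooth cocycles modulo coboundaries.

**Theorem C.** *Let $E$ be a natural vector bundle, of any order, with no invariants. There is an integer $r$ such that, for every cocycle $c:G\to\Gamma(E)$, the value $c(\phi)(y)$ is a smooth function of the jet $j^r_y\phi$. Evaluation at $o$ induces an isomorphism*
$$H^1(G;\Gamma(E))\cong H^1_{\rm sm}(J_G;E_o).$$
*This space is finite-dimensional. It depends only on the representation defining $E$ and on whether $G$ preserves the co-orientation.*

The hypothesis on invariants cannot be dropped (Remark 3.5). On the flat model, it follows that the Schwarzian is universal among projectively invariant cocycles.

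**Corollary D.** *Let $M=\mathbb{RP}^{2n-1}$, let $\mathbf S$ be the Schwarzian of its flat structure, and suppose that $G$ preserves the co-orientation. Let $E$ be a natural vector bundle with no invariants, and let $c:G\to\Gamma(E)$ be a cocycle that vanishes on $PSp(2n,\mathbb R)$. Then there is $R$ such that, at each point $y$, the value $c(\phi)(y)$ is determined by the $R$-jet of $\mathbf S(\phi)$ at $y$. If $E$ is an $H$-tensor bundle, then $c=\Phi\circ\mathbf S$ for an equivariant bundle map $\Phi$.*

Finally, we determine when the number $2n$ in property 3 can be lowered.

**Theorem E.** *If the contact torsion vanishes and $Lu=0$ has $2n-1$ linearly independent solutions on a connected open set, then the structure is flat on that set. This is sharp in two ways.*

* *For each $n\ge2$ there is a nowhere flat structure with zero contact torsion and $2n-2$ independent solutions.*
* *For each $n\ge3$ there is a structure with nowhere vanishing contact torsion and $2n-1$ independent solutions.*

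**Sources of the methods.** The cut-off arguments of §3 adapt the proofs of Peetre-type theorems [KMS, §19]. The last step of Lemma 3.4 follows de Bruijn's idea of recovering the regularity of a function from that of its differences [dB]. Lemma 2.2 is a classical property of the contact algebra. Lemma 2.3 adapts Serre's argument for finitely generated pro-$p$ groups. Theorem B(ii) uses Rumin's extension of partial one-forms [Ru]. For the counterpart of $Lu=0$ in ordinary projective geometry see [BGGV].

## 2. Jets of contactomorphisms

Write points of $\mathbb R^{2m+1}$ as $w=(x,z)$ with $x=(p,q)\in\mathbb R^{2m}$. Put
$$\omega=\sum dp_i\wedge dq_i,\qquad \theta_0=dz+\tfrac12\omega(x,dx).$$
We identify a neighbourhood of $o$ with a neighbourhood of $0$ by a Darboux chart. The contact distribution is spanned by
$$D_{p_i}=\partial_{p_i}+\tfrac12q_i\partial_z,\qquad D_{q_i}=\partial_{q_i}-\tfrac12p_i\partial_z .$$

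The group $CSp=\{A:A^*\omega=\mu(A)\omega,\ \mu(A)\neq0\}$ acts by the contactomorphisms $(x,z)\mapsto(Ax,\mu(A)z)$. It has two components. Its identity component $CSp^+$ is the product of $Sp=Sp(2m,\mathbb R)$ and the central group of dilations
$$\delta_t(x,z)=(tx,t^2z),\qquad t>0 .$$

Let $\phi$ be a contact germ fixing $0$, with $\phi^*\theta_0=\lambda\theta_0$. Its $z$-component has no term linear in $x$. Hence
$$\phi_t=\delta_t^{-1}\phi\,\delta_t \tag{2.1}$$
extends smoothly to $t\in[0,1]$ on a fixed neighbourhood of $0$, and $\phi_0(x,z)=(Ax,\mu z+Q(x))$ with $Q$ quadratic. The equation $\phi_0^*\theta_0=\lambda(0)\theta_0$ gives $\mu=\lambda(0)$ and
$$dQ+\tfrac12\omega(Ax,A\,dx)=\tfrac12\mu\,\omega(x,dx).$$
Its symmetric and skew parts give $Q=0$ and $A^*\omega=\mu\omega$. So $\phi_0\in CSp$.

**Lemma 2.1.** *Let $B$ be a neighbourhood of $y\in M$. Every co-orientation preserving contact germ fixing $y$ is the germ of an element of $G_0$ supported in $B$.*

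*Proof.* Work in a Darboux chart centred at $y$. Join the identity to $\phi_0$ in $CSp^+$, and join $\phi_0$ to $\phi$ by (2.1). After reparametrization this is a smooth contact isotopy fixing $0$. Cut off its Hamiltonian outside a small neighbourhood of $0$. ∎

Identify a contact vector field $X_f$ with its Hamiltonian $f=\theta_0(X_f)$. Then $\mathcal L_{X_f}\theta_0=f_z\theta_0$ and
$$[f,g]=\{f,g\}+(f-\tfrac12\mathsf Ef)g_z-(g-\tfrac12\mathsf Eg)f_z, \tag{2.2}$$
where $\{f,g\}=\sum(f_{p_i}g_{q_i}-f_{q_i}g_{p_i})$ and $\mathsf E$ is the Euler operator in $x$.

Let $\mathcal P_d$ be the space of homogeneous polynomials of degree $d$ in $x$, and put
$$\mathfrak g_k=\bigoplus_{2j+d=k+2}z^j\mathcal P_d .$$
Then $\delta_t^*=t^k$ on $\mathfrak g_k$, and $\mathfrak g_1=\mathcal P_3\oplus z\mathcal P_1$.

Let $J$ be the group of infinite jets of contact germs fixing $0$. For $k\ge1$ let $U_k$ be the normal subgroup of jets with $\phi_t=\mathrm{id}+O(t^k)$, and put $U=U_1$. Then $J=CSp\ltimes U$. By Lemma 2.1,
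$$J_G=K\ltimes U,$$
where $K=CSp^+$ if $G$ preserves the co-orientation, and $K=CSp$ otherwise.

We use the following standard description of $U$. The exponential map is a bijection $\prod_{l\ge k}\mathfrak g_l\to U_k$. Its inverse is the logarithm of the unipotent action on truncated power series. Every formal Hamiltonian is realized by a smooth one, by Borel's theorem. Consequently:

* $U$ is complete for the filtration $(U_k)$;
* $[U_k,U_l]\subset U_{k+l}$ and $U_k/U_{k+1}\cong\mathfrak g_k$;
* the group commutator induces the Lie bracket on these quotients, up to sign.

This filtration and the filtration by ordinary jet order are cofinal. In particular, elements of $U_{2r}$ have the $r$-jet of the identity.

**Lemma 2.2.** *For $k\ge1$ we have $[\mathfrak g_1,\mathfrak g_k]=\mathfrak g_{k+1}$.*

*Proof.* Let $I$ be the span of these brackets. For $\ell,\ell'\in\mathcal P_1$,
$$[\ell^3,\ell^{k+1}\ell']=3\{\ell,\ell'\}\ell^{k+3}.$$
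Powers of linear forms span $\mathcal P_{k+3}$, so $\mathcal P_{k+3}\subset I$. For $f\in\mathcal P_d$ with $2j+d=k+2$, formula (2.2) gives
$$[z\ell,z^jf]=z^{j+1}\{\ell,f\}+\tfrac12(j+d-2)z^j\ell f .$$
If $d\ge1$, the polynomials $\{\ell,f\}$ span $\mathcal P_{d-1}$. Hence $z^j\mathcal P_{d+1}\subset I$ implies $z^{j+1}\mathcal P_{d-1}\subset I$. Induction on $j$ finishes the proof. ∎

Our cocycles are not assumed continuous, so we need a version of Lemma 2.2 with finite products in the group. Write $[\gamma,u]=\gamma^{-1}u^{-1}\gamma u$. Let $\xi_1,\dots,\xi_N$ be a basis of $\mathfrak g_1$, and put $\gamma_i=\exp\xi_i$.

**Lemma 2.3.** *For $k\geq 1$, every $u\in U_{k+1}$ equals $[\gamma_1,u_1]\cdots[\gamma_N,u_N]$ for some $u_i\in U_k$.*

*Proof.* Suppose the equation holds modulo $U_{l+1}$, where $l\ge k$. For $l=k$ this is true with all $u_i=1$. For $v_i\in U_l$ we have
$$[\gamma_i,u_iv_i]=[\gamma_i,v_i]\;v_i^{-1}[\gamma_i,u_i]v_i\equiv[\gamma_i,v_i][\gamma_i,u_i]\pmod{U_{l+2}},$$
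because $[\gamma_i,u_i]\in U_2$. Also $[\gamma_i,v_i]$ is central in $U/U_{l+2}$.

So replacing each $u_i$ by $u_iv_i$ changes the product by $\pm\sum[\xi_i,\bar v_i]\in\mathfrak g_{l+1}$, where $\bar v_i\in\mathfrak g_l$ is the class of $v_i$. By Lemma 2.2 we can choose the $v_i$ so that the equation holds modulo $U_{l+2}$. By completeness, the successive choices of $u_i$ converge to an exact solution. ∎

## 3. Automatic regularity

Let $E$ be a natural vector bundle with no invariants, put $V=E_o$, and let $c:G\to\Gamma(E)$ be a cocycle. Write $\phi_y^*:E_{\phi(y)}\to E_y$ for the pull-back on fibres. It depends smoothly on a finite jet of $\phi$ at $y$.

**Lemma 3.1 (locality).** *If $\phi_1,\phi_2\in G$ agree on an open set $B$, then $c(\phi_1)=c(\phi_2)$ on $B$.*

*Proof.* The map $\eta=\phi_2^{-1}\phi_1$ is the identity on $B$, so it commutes with every $\psi\in G_0$ supported in $B$. By (1.1),
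$$\psi^*c(\eta)+c(\psi)=\eta^*c(\psi)+c(\eta).$$
On $B$ we have $\eta^*c(\psi)=c(\psi)$, and hence $\psi^*c(\eta)=c(\eta)$ there. By Lemma 2.1, for $y\in B$ the vector $c(\eta)(y)$ is fixed by all co-orientation preserving germs fixing $y$. It is therefore zero. So $c(\phi_1)=\eta^*c(\phi_2)+c(\eta)=c(\phi_2)$ on $B$. ∎

Since $c(\mathrm{id})=0$, it follows that $c(\phi)$ vanishes on any open set where $\phi$ is the identity.

**Lemma 3.2 (finite order).** *There is $r$, depending only on $E$, such that for $\phi\in G$ fixing $o$ the value $c(\phi)(o)$ depends only on $j^r_o\phi$.*

*Proof.* *Step 1: dependence on the infinite jet.* Suppose that $\phi$ has the infinite jet of the identity at $o$. Then so has every $\phi_t$ in (2.1), and $\phi_0=\mathrm{id}$. The Hamiltonian $h_t$ of this isotopy therefore vanishes to infinite order along $[0,1]\times\{0\}$.

Fix a Euclidean unit vector $v$. Choose a smooth function $\chi$ on $\mathbb R^{2m+1}\setminus\{0\}$, invariant under multiplication by positive scalars, that equals $1$ on the ball $B(v,\frac12)$ and $0$ on $B(-v,\frac12)$. The derivatives of $\chi$ grow at most like powers of $|w|^{-1}$. So $\chi h_t$ extends smoothly across $0$ and vanishes there to infinite order. Cut it off outside a neighbourhood of $0$, and let $\psi\in G_0$ be the resulting time-one map.

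The vector fields of $h_t$ and $\chi h_t$ are $O(|w|^2)$. For small $\varepsilon$, their trajectories starting in $B(\pm\varepsilon v,\varepsilon/4)$ therefore stay in $B(\pm\varepsilon v,\varepsilon/2)$ up to time one. Thus $\psi=\phi$ near $\varepsilon v$, and $\psi=\mathrm{id}$ near $-\varepsilon v$. By Lemma 3.1 and the continuity of the sections $c(\phi)$ and $c(\psi)$,
$$c(\phi)(o)=\lim_{\varepsilon\to0} c(\psi)(\varepsilon v)=\lim_{\varepsilon\to0} c(\psi)(-\varepsilon v)=0 .$$
By (1.1), the formula $b(j^\infty_o\phi)=c(\phi)(o)$ now defines a map $b:J_G\to V$ with
$$b(gh)=h^*b(g)+b(h). \tag{3.1}$$

*Step 2: every solution of (3.1) has bounded order.* Choose $k_0\geq1$ such that $U_{k_0}$ acts trivially on $V$. By (3.1), $b$ is a homomorphism on $U_{k_0}$, and $b(g^{-1}ug)=g^*b(u)$ for $u\in U_{k_0}$. Hence
$$b([\gamma_i,u])=(1-\gamma_i^*)b(u).$$
Lemma 2.3 then gives
$$b(U_{k+1})\subset\sum_i(1-\gamma_i^*)\,b(U_k)\qquad(k\ge k_0).$$

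Decompose $V\otimes\mathbb C$ into generalized eigenspaces of the generator of $\delta_t^*$. All elements of $\mathfrak g_1$ shift the eigenvalue by one, in the same direction. Hence every product of $\dim V$ of the operators $1-\gamma_i^*$ is zero, and $b$ vanishes on $U_{k_0+\dim V}$. By (3.1), $b$ factors through the quotient by this subgroup, and so through $r$-jets for a suitable $r$. ∎

**Lemma 3.3 (continuity).** *Let $X_1,\dots,X_d$ be compactly supported contact vector fields. For $\mathbf t\in\mathbb R^d$ put $F_{\mathbf t}=\exp(t_1X_1)\cdots\exp(t_dX_d)$. Then $c(F_{\mathbf t})(o)\to0$ as $\mathbf t\to0$.*

*Proof.* Fix a bundle metric on $E$. Suppose that $\limsup_{\mathbf t\to0}|c(F_{\mathbf t})(o)|>2\varepsilon>0$, where the upper limit may be infinite. We copy this failure to a sequence of points tending to $o$.

Take a compactly supported contact field $Z$ with $Z(o)\neq0$, and small times $s_k$ decreasing strictly to $0$. Put
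$$g_k=\exp(s_kZ),\qquad y_k=g_k^{-1}(o),\qquad F^k_{\mathbf t}=g_k^{-1}F_{\mathbf t}g_k .$$
The points $y_k$ are distinct, differ from $o$, and tend to $o$. We may assume that $|(g_k)^*_{y_k}v|\ge|v|/2$ for all $v\in V$ and all $k$.

Applying (1.1) to $g_kF^k_{\mathbf t}=F_{\mathbf t}g_k$ gives
$$c(F^k_{\mathbf t})=g_k^*c(F_{\mathbf t})+\big(c(g_k)-(F^k_{\mathbf t})^*c(g_k)\big).$$
For fixed $k$, the bracket tends to zero at $y_k$ as $\mathbf t\to0$, since $c(g_k)$ is a fixed continuous section. Hence
$$\limsup_{\mathbf t\to0}|c(F^k_{\mathbf t})(y_k)|>\varepsilon\quad\text{for every }k. \tag{3.2}$$

Choose disjoint open balls $B_k\ni y_k$, contained in a compact part of the chart and shrinking to $o$. By cutting off Hamiltonians, choose contact fields $X_{i,k}$ compactly supported in $B_k$ and equal to $g_k^*X_i$ near $y_k$. For small $\mathbf t$, the map
$$\tilde F^k_{\mathbf t}=\exp(t_1X_{1,k})\cdots\exp(t_dX_{d,k})$$
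agrees with $F^k_{\mathbf t}$ near $y_k$. By (3.2) and Lemma 3.1 we can choose $\mathbf t^{(k)}$ such that
$$|c(\tilde F^k_{\mathbf t^{(k)}})(y_k)|>\varepsilon,\qquad \|t_i^{(k)}X_{i,k}\|_{C^k}\le2^{-k}\quad(1\le i\le d).$$

Each $Y_i=\sum_kt_i^{(k)}X_{i,k}$ is then a smooth compactly supported contact field. The element $\psi=\exp Y_1\cdots\exp Y_d$ of $G_0$ equals $\tilde F^k_{\mathbf t^{(k)}}$ on $B_k$. By Lemma 3.1, $|c(\psi)(y_k)|>\varepsilon$. On the other hand, $c(\psi)$ vanishes on the non-empty open subset of $B_k$ outside the supports of the $X_{i,k}$. This contradicts the continuity of $c(\psi)$ at $o$. ∎

**Lemma 3.4.** *If $c(\phi)(o)=0$ for every $\phi\in G$ fixing $o$, then $c=\partial s$ for a smooth section $s$.*

*Proof.* *Definition of $s$.* Put
$$s(\psi(o))=(\psi_o^*)^{-1}c(\psi)(o),\qquad\psi\in G .$$
If $\eta$ fixes $o$, then $c(\psi\eta)(o)=\eta_o^*c(\psi)(o)$ and $(\psi\eta)^*_o=\eta^*_o\psi^*_o$. So $s$ is a well-defined section, of no known regularity so far, and $s(o)=0$. For $y=\psi(o)$,
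$$\psi_o^*\big((\phi^*s)(y)\big)=c(\phi\psi)(o)=\psi_o^*\big(c(\phi)(y)+s(y)\big).$$
Thus $\phi^*s-s=c(\phi)$ at every point.

*Continuity.* Apply Lemma 3.3 to fields whose values at $o$ form a basis of $T_oM$. The map $\mathbf t\mapsto F_{\mathbf t}(o)$ is then a local diffeomorphism, so $s$ is continuous at $o$. Hence $\phi^*s=s+c(\phi)$ is continuous at $o$ for every $\phi$. By transitivity, $s$ is continuous everywhere.

*Smoothness.* Give $\mathbb R^{2m+1}$ the Heisenberg product
$$(x,z)(x',z')=\big(x+x',\,z+z'-\tfrac12\omega(x,x')\big).$$
Left translations preserve $\theta_0$, and Lebesgue measure is bi-invariant. Trivialize $E$ near $o$ by left translations. Pull-back by the translation $w\mapsto vw$ then sends $s$ to the function $w\mapsto s(vw)$.

Choose a small closed ball $A$ and small open balls $D\Subset D'$, all centred at $0$. For $v\in A$, translation by $v$ agrees on $D'$ with an element of $G_0$, obtained by cutting off its Hamiltonian. Hence
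$$\Delta_v(w)=s(vw)-s(w)$$
is smooth in $w\in D'$ for each $v\in A$. It is also jointly continuous in $(v,w)$.

Fix $l\geq1$. For $j\in\mathbb N$, let $A_j$ be the set of $v\in A$ such that all derivatives of $\Delta_v$ of order at most $l$ are bounded by $j$ on $D$. These sets cover $A$. They are closed, because bounds on distributional derivatives pass to uniform limits. By Baire's theorem some $A_j$ contains an open ball. Choose a smooth function $\rho\ge0$ supported in that ball, with $\int\rho=1$. For $w\in D$,
$$s(w)=\int\rho(v)s(vw)\,dv-\int\rho(v)\Delta_v(w)\,dv .$$
The first integral equals $\int\rho(vw^{-1})s(v)\,dv$, which is smooth in $w$. The second has bounded distributional derivatives up to order $l$, so it is $C^{l-1}$.

Since $l$ is arbitrary, $s$ is smooth on $D$. Then $\phi^*s=s+c(\phi)$ is smooth on $D$ for every $\phi$, so $s$ is smooth on $M$. ∎

**Proof of Theorem C.** Take $r$ as in Lemma 3.2 and at least the order of $E$. Let $K_r$ be the Lie group of $r$-jets of elements of $J_G$. The cocycle $c$ gives a cocycle $b:K_r\to V$.

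*The cocycle $b$ is smooth.* Apply Lemma 3.3 to fields that vanish at $o$ and whose $r$-jets form a basis of the Lie algebra of $K_r$. This shows that $b$ is continuous at the identity. By (3.1) it is continuous everywhere. The map sending $g$ to $v\mapsto g^*v+b(g)$ is thus a continuous anti-homomorphism from $K_r$ to the affine group of $V$. It is therefore smooth, and so is $b$.

*Every smooth $b$ comes from a differential operator.* Let $e_0$ be the $r$-jet of the chosen Darboux chart, and put $\mathcal F=G\cdot e_0$. This is a smooth principal $K_r$-bundle over $M$, open in the bundle of $r$-jets of Darboux charts. Smooth local sections are given by $\phi F_{\mathbf t}(o)\mapsto\phi F_{\mathbf t}e_0$, where the $X_i(o)$ form a basis of $T_oM$.

Sections of $E$ correspond to smooth maps $f:\mathcal F\to V$ with $f(eg)=g^*f(e)$. Pull-back by $\phi$ becomes $f\mapsto f\circ\phi$.

There is a smooth map $\sigma:\mathcal F\to V$ with
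$$\sigma(eg)=g^*\sigma(e)+b(g),\qquad\sigma(e_0)=0 .$$
Indeed, over the domain of a local section $e(y)$, the formula $\sigma(e(y)g)=b(g)$ satisfies the first equation by (3.1). Glue these local solutions by a partition of unity on $M$, and subtract a section of $E$ to arrange $\sigma(e_0)=0$.

Put $c_b(\phi)=\sigma\circ\phi-\sigma$. This is a section of $E$ whose value at $y$ is a smooth function of $j^r_y\phi$. The map $c_b$ satisfies (1.1), and $c_b(\phi)(o)=b(j^r_o\phi)$ when $\phi$ fixes $o$.

*Conclusion.* By Lemma 3.4, $c=c_b+\partial s$ with $s$ smooth. This proves the first assertion.

Evaluation at $o$ sends coboundaries to coboundaries. It is surjective on cohomology by the construction of $c_b$, since every cocycle of $J_G$ factors through $K_r$ by Step 2 of Lemma 3.2. For injectivity, suppose $b(g)=g^*v-v$. Choose $s_0\in\Gamma(E)$ with $s_0(o)=v$, and apply Lemma 3.4 to $c-\partial s_0$.

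Finally, $K_r$ has at most two components. A smooth cocycle on it is determined by its differential at the identity and at most one further value. So the cohomology is finite-dimensional. The last assertion follows from $J_G=K\ltimes U$. ∎

**Remark 3.5.** Locality can fail for the trivial bundle. Take $M=(\mathbb R/\mathbb Z)\times\mathbb R^2$ with $\theta=dz-q\,dp$, where $p$ is the periodic coordinate. For $\phi\in G_0$, integrating $dp$ along the trajectories of an isotopy gives the unique compactly supported primitive $c(\phi)$ of $\phi^*dp-dp$. By uniqueness, $c$ is a cocycle. Cut off the Hamiltonian of $\partial_p$ outside a neighbourhood of the circle $q=z=0$. Its time-one map $\phi$ is the identity near this circle, but $c(\phi)=1$ there.

## 4. The classification

**Proof of Theorem B(i).** Now $U$ acts trivially on $V$. Let $b$ be the smooth cocycle of $J_G$ obtained from $c$. Its restriction to $U$ is a homomorphism, which kills $U_2$ by Lemma 2.3. It therefore induces a linear map
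$$b_c:\mathfrak g_1\to V .$$
This map is $K$-equivariant, since $b(g^{-1}ug)=g^*b(u)$. It is zero if $c$ is a coboundary.

*Step 1: if $b_c=0$, then $c$ is a coboundary.* In this case $b$ is a smooth cocycle of $K$. By Whitehead's lemma its restriction to the connected semisimple group $Sp$ is a coboundary. After subtracting a coboundary, we may assume that $b=0$ on $Sp$.

For $g\in K$ and $h\in Sp$, write $gh=h'g$ with $h'\in Sp$. Then (3.1) gives $h^*b(g)=b(g)$. So $b$ takes values in the $K$-submodule $V^{Sp}$.

Since $E$ has no invariants, the generator of the dilations is invertible on $V^{Sp}$. Hence $\delta^*-1$ is invertible on $V^{Sp}$ for $\delta=\delta_t$ with $t\neq1$ close to $1$. From $g\delta=\delta g$ we get
$$b(g)=(g^*-1)(\delta^*-1)^{-1}b(\delta).$$
So $b$ is a coboundary. By Theorem C, so is $c$.

*Step 2: the map $(b_\Sigma,b_{\mathbf A}):\mathfrak g_1\to\mathcal S_o\oplus H_o^*$ is an isomorphism.* As $Sp$-modules, $\mathcal P_3\cong\mathcal S_o$ and $z\mathcal P_1\cong H^*_o$. These two modules are irreducible and not isomorphic. By Schur's lemma it suffices to show that $b_\Sigma\ne0$ and $b_{\mathbf A}\neq0$.

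Changing $[\nabla]$ or $\theta$ near $o$ changes the value of these cocycles at $o$ by a term $(\phi^*s-s)(o)$. This term vanishes when the jet of $\phi$ lies in $U$. So we may compute with $\theta_0$ and the flat structure of the chart. Its representative $\nabla$ makes $D_{p_i},D_{q_i},\partial_z$ parallel, and for it $\Sigma=\mathbf S$.

For $f=zp_1$ we have $\mathcal L_{X_f}\theta_0=p_1\theta_0$. Differentiating $\mathbf A(\exp tX_f)(o)$ at $t=0$ gives $b_{\mathbf A}(f)=dp_1\neq0$.

For $f=p_1^3$, the time-one map $\phi$ is
$$q_1\mapsto q_1+3p_1^2,\qquad z\mapsto z-\tfrac12p_1^3,$$
with the other coordinates fixed. It preserves $\theta_0$, so $\mathbf S(\phi)=\phi^*\nabla-\nabla$. We have $\phi_*D_{p_1}=D_{p_1}+6p_1D_{q_1}$ and $\phi_*D_{q_1}=D_{q_1}$. Hence
$$\mathbf S(\phi)(D_{p_1},D_{p_1})=6D_{q_1}\ne0 .$$

*Step 3.* By Step 2 there are unique $K$-equivariant maps $\Phi:\mathcal S_o\to V$ and $\Psi:H^*_o\to V$ with
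$$b_c=\Phi\, b_\Sigma+\Psi\, b_{\mathbf A}.$$
Such maps correspond bijectively to $G$-equivariant maps of the associated bundles. By Step 1, $c-\Phi\circ\Sigma-\Psi\circ\mathbf A$ is a coboundary $\partial s$.

Any such decomposition of $c$ yields the displayed equation, so $\Phi$ and $\Psi$ are unique. The section $s$ is unique because, by Lemma 2.1, $E$ has no non-zero $G$-invariant section. ∎

**Proof of Theorem A.** On $\mathcal C_o$ we have $\delta_t^*=t$, so $\mathcal C$ has no invariants. The $Sp$-modules $\mathcal S_o$, $H_o^*$ and, when it is non-zero, $\mathcal T_o$ are absolutely irreducible and pairwise non-isomorphic.

By Theorem B(i), every cocycle with values in $\mathcal T$ is therefore a coboundary. In particular $\mathbf S_{[\nabla]}-\Sigma$ is one. Likewise, every cocycle with values in $\mathcal C$ is uniquely of the form $a\Sigma+\partial s'$ with $a\in\mathbb R$. This gives the unique decomposition $c=a\mathbf S_{[\nabla]}+\partial s$.

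If $a\ne0$, then $c=a\mathbf S_{[\nabla]+s/a}$ by (1.2). Every contact projective structure is $[\nabla]$ plus a section of $\mathcal C$, so the uniqueness of $[\nabla']$ follows from that of $(a,s)$. ∎

**Proof of Theorem B(ii).** The map $\phi\mapsto dc(\phi)|_H$ is a cocycle with values in $\Gamma(H^*)$. By part (i), it equals $a\mathbf A+\partial\beta$ for some $a\in\mathbb R$ and $\beta\in\Gamma(H^*)$.

Each $\beta\in\Gamma(H^*)$ extends uniquely to a one-form $\alpha$ with
$$\theta\wedge(d\theta)^{m-1}\wedge d\alpha=0,$$
since adding $f\theta$ to $\alpha$ changes the left side by $f\,\theta\wedge(d\theta)^m$. This extension is linear and commutes with contactomorphisms, and it sends $df|_H$ to $df$. Applying it gives
$$d\big(c(\phi)-a\log|\lambda_\phi|\big)=\phi^*\alpha-\alpha .$$

Thus $d\alpha$ is $G$-invariant. By Lemma 2.1, each point is fixed by an element of $G_0$ whose germ there is $\delta_{1/2}$ in a Darboux chart. Hence $d\alpha=0$.

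If $\alpha=df$, then $c(\phi)-a\log|\lambda_\phi|-\partial f(\phi)$ is a constant function. By (1.1) this constant is a homomorphism $G\to\mathbb R$. ∎

**Proof of Corollary D.** Use an affine chart as Darboux chart. The Hamiltonians of $\mathfrak{sp}(2n,\mathbb R)$ are then the polynomials of ordinary degree at most two in $(x,z)$. In particular they include $z\mathcal P_1$, and $CSp^+\subset PSp(2n,\mathbb R)$.

Suppose first that $E$ is an $H$-tensor bundle. Since $b_c$ vanishes on $z\mathcal P_1$, we have $\Psi=0$ in Theorem B(i). Then $s$ is $PSp$-invariant. So $s(o)$ is $CSp^+$-invariant and hence zero. By transitivity of $PSp$, we get $s=0$.

For general $E$, put $R=2r$ with $r$ as in Theorem C. If $\phi=\eta\psi$, then
$$\mathbf S(\phi)-\mathbf S(\psi)=\psi^*\mathbf S(\eta),\qquad c(\phi)-c(\psi)=\psi^*c(\eta).$$
So it suffices to show that $j^R_y\mathbf S(\eta)=0$ implies $c(\eta)(y)=0$. After composing $\eta$ on both sides with elements of $PSp$, we may assume that $y=\eta(y)=o$ and that the jet of $\eta$ lies in $U$.

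Suppose this jet lies in $U_k$ with $k\le R$, and has class $X\in\mathfrak g_k$. On a fixed neighbourhood of $0$,
$$\eta_t=\delta_t^{-1}\eta\delta_t=\exp(t^kX)+O(t^{k+1}),$$
together with all derivatives in $w$. Since $\mathbf S$ is a smooth function of a finite jet,
$$\mathbf S(\eta_t)=t^k\dot{\mathbf S}(X)+O(t^{k+1}),\qquad\text{where }\ \dot{\mathbf S}(X)=\tfrac{d}{dt}\big|_{0}\mathbf S(\exp tX).$$
On the other hand, $\mathbf S(\eta_t)=\delta_t^*\mathbf S(\eta)=O(t^{R+1})$. Hence $\dot{\mathbf S}(X)=0$ near $0$.

The chain rule gives $\frac d{dt}\mathbf S(\exp tX)=(\exp tX)^*\dot{\mathbf S}(X)=0$ near $0$. A co-orientation preserving germ with zero Schwarzian belongs to $PSp$ [F1, §2.2, (1′)]. So the germ $\exp(-X)$ belongs to $PSp$. Replacing $\eta$ by $\exp(-X)\eta$ changes neither $\mathbf S(\eta)$ nor $c(\eta)$, and moves the jet of $\eta$ into $U_{k+1}$.

After finitely many steps, $\eta$ has the $r$-jet of the identity. Therefore $c(\eta)(o)=0$. ∎

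## 5. The sharp flatness criterion

We use the following facts from [F1, §§2.3, 3.2].

* The tensors $P_{ij}$ and $Q_{ij}$ are linear expressions in the curvature traces $R_{ipj}{}^p$ and $R_p{}^p{}_{ij}$. When both traces vanish, Fox's Weyl and Cotton tensors reduce to $W_{ijk}{}^l=R_{ijk}{}^l$ and $C_{ijk}=R_{0ijk}$. Latin indices refer to $H$, and $0$ to the Reeb field.
* Flatness is equivalent to $C=0$ if $n=2$. If $n\ge3$, it is equivalent to the vanishing of $W$ and of the contact torsion.
* If the contact torsion vanishes, the $2n$-dimensional ambient manifold carries a symplectic form $\Omega$, an Euler field $\mathbb X$, and a torsion-free connection with $\hat\nabla\Omega=0$ and $\hat\nabla\mathbb X=\mathrm{id}$. The structure is flat if and only if $\hat\nabla$ is flat.
* In that case, a density $u$ solves $Lu=0$ if and only if $d\tilde u$ is parallel, where $\tilde u$ is the corresponding function of homogeneity one.

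**Proof of Theorem E.** Let $u_1,\dots,u_{2n-1}$ be independent solutions. Work on a component of the ambient manifold over the given open set. Since $\tilde u=d\tilde u(\mathbb X)$, the parallel forms $d\tilde u_i$ are independent, and hence independent at each point. Their common kernel is spanned by the non-zero parallel vector field $\xi$ defined by
$$i_\xi\Omega^n=d\tilde u_1\wedge\dots\wedge d\tilde u_{2n-1}.$$

Each curvature endomorphism $\hat R(Y,Z)$ has image in $\mathbb R\xi$ and lies in $\mathfrak{sp}(\Omega)$. Therefore
$$\hat R(Y,Z)=F(Y,Z)\,\Omega(\xi,\cdot)\,\xi$$
for a two-form $F$. Since $\hat\nabla\mathbb X=\mathrm{id}$ and $\hat\nabla$ is torsion-free, $\hat R(Y,Z)\mathbb X=0$. Thus $\Omega(\xi,\mathbb X)F=0$.

The function $\Omega(\xi,\mathbb X)$ has the nowhere vanishing differential $\Omega(\xi,\cdot)$, so it is non-zero on a dense set. Hence $F=0$, and the structure is flat.

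For the examples, take $\theta=dz-\sum q_i\,dp_i$ on $\mathbb R^{2m+1}$, with the frame
$$X_i=\partial_{p_i}+q_i\partial_z,\qquad Y_i=\partial_{q_i},\qquad T=\partial_z .$$
Its dual coframe is $dp_i,dq_i,\theta$. Given a one-form $\nu=\sum h_i(p,z)\,dp_i$, define $\nabla$ by $\nabla X_1=\nu\otimes Y_1$, with all other frame fields parallel. Then $\nabla\theta=0$ and $\nabla d\theta=0$. The torsion and curvature are
$$\tau=d\theta\otimes T+(\nu\wedge dp_1)\otimes Y_1,\qquad R=d\nu\otimes dp_1\otimes Y_1 .$$

Since $\nabla\theta=0$, the geodesics tangent to $H$ define a contact projective structure. The torsion is trace-free and $i_T\tau=0$, so $\nabla$ is its distinguished representative. Its contact torsion is $(\nu\wedge dp_1)\otimes Y_1$.

Since $i_{Y_i}d\nu=0$ for all $i$, both curvature traces vanish. With densities trivialized by $\theta$, it follows that $Lu$ is the symmetric part of $\nabla du$ on $H$. Moreover
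$$\nabla dp_i=0,\qquad \nabla dq_1=-\nu\otimes dp_1,\qquad\nabla dq_i=0\quad(i\ge2).$$
So for every $\nu$ the $2n-2$ functions $1,p_1,\dots,p_m,q_2,\dots,q_m$ are solutions.

*First example.* Take $\nu=z\,dp_1$. The contact torsion vanishes. If $n=2$, then $C\neq0$ because $d\nu(T,X_1)=1$. If $n\ge3$, then $W\ne0$ on a dense set because $d\nu(X_2,X_1)=q_2$. So the structure is not flat on any open set.

*Second example.* For $n\ge3$ take $\nu=dp_2$. The contact torsion vanishes nowhere. The function $q_1+\frac12p_1p_2$ is a further solution, which gives $2n-1$ in all.

In both examples the one-jets of the listed solutions are independent at every point. ∎

## References

[AKM] S. Artstein-Avidan, H. König, V. Milman, *The chain rule as a functional equation*, J. Funct. Anal. 259 (2010).

[BGGV] M. Brozos-Vázquez, E. García-Río, P. Gilkey, X. Valle-Regueiro, *A natural linear equation in affine geometry: the affine quasi-Einstein equation*, arXiv:1705.08352.

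[dB] N. G. de Bruijn, *Functions whose differences belong to a given class*, Nieuw Arch. Wisk. 23 (1951).

[F1] D. J. F. Fox, *Contact Schwarzian derivatives*, Nagoya Math. J. 179 (2005), 163–187. Numbering follows arXiv:math/0405369.

[F2] D. J. F. Fox, *Contact projective structures*, Indiana Univ. Math. J. 54 (2005); arXiv:math/0402332.

[Fu] D. B. Fuks, *Cohomology of Infinite-Dimensional Lie Algebras*, Consultants Bureau, 1986.

[Hu] S. Hurtado, *Continuity of discrete homomorphisms of diffeomorphism groups*, Geom. Topol. 19 (2015); arXiv:1307.4447.

[Ka] Y. Kanie, *Cohomologies of Lie algebras of vector fields with coefficients in adjoint representations. Case of classical type*, Publ. RIMS 11 (1975), 213–245.

[KM] H. König, V. Milman, *Operator Relations Characterizing Derivatives*, Birkhäuser, 2018.

[KMS] I. Kolář, P. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

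[MD] J.-P. Michel, C. Duval, *On the projective geometry of the supercircle: a unified construction of the super cross-ratio and Schwarzian derivative*, arXiv:0710.1544.

[OS] T. Ozawa, H. Sato, *Contact transformations and their Schwarzian derivatives*, Adv. Stud. Pure Math. 37 (2002).

[OT] V. Ovsienko, S. Tabachnikov, *Projective Differential Geometry Old and New*, Cambridge University Press, 2005.

[Ro] B. I. Rozenfel'd, *One-dimensional cohomologies of a Lie algebra of contact vector fields*, Funct. Anal. Appl. 4 (1970), 171–172.

[Ru] M. Rumin, *Formes différentielles sur les variétés de contact*, J. Differential Geom. 39 (1994).

[Sa] H. Sato, *Schwarzian derivatives of contact diffeomorphisms*, Lobachevskii J. Math. 4 (1999), 89–98.
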